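\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\title[Periodic orbits of complete flows]{On periodic orbits of complete flows\\ on non-compact energy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Existence theorems for periodic orbits on non-compact energy hypersurfaces usually combine a topological hypothesis with geometric hypotheses at infinity. We study what remains when the latter are replaced by completeness of the flow. Suppose that a free homotopy class of loops in $M$ cannot be pushed to infinity. Then every fibrewise coercive Hamiltonian on $T^*M$ with complete flow has a periodic orbit in that class on almost every level above the zero section. Neither convexity nor bounded geometry is needed. In every odd dimension at least three we obtain open contact manifolds on which all complete Reeb flows have closed orbits, which answers a question of del Pino and Presas. In $\R^{2n}$, $n\ge2$, completeness is not enough, even together with finite volume. We construct properly embedded star-shaped hypersurfaces that have a complete Reeb flow and non-trivial homology in degree $2n-2$, bound domains of finite volume and finite capacity, and carry no closed characteristic.

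\smallskip
\noindent{\em AMS Subject Class:} 37J46, 53D10, 70H12.

\noindent{\em Keywords:} Periodic orbits, Weinstein conjecture, almost existence, open contact manifolds.

\section{Introduction}

For compact energy levels the problem of finding periodic orbits has answers of great generality. Rabinowitz~\cite{Rab} found a closed characteristic on every compact star-shaped hypersurface in $\R^{2n}$, and Viterbo~\cite{Vit} on every compact hypersurface of contact type. By the almost existence theorem of Hofer, Zehnder and Struwe~\cite{HZ,Str}, almost every level of a proper Hamiltonian on $\R^{2n}$ carries a periodic orbit. Hofer and Viterbo~\cite{HV} treated hypersurfaces that enclose the zero section in the cotangent bundle of a closed manifold. Biran, Polterovich and Salamon~\cite{BPS} and Weber~\cite{Web} found orbits there in prescribed homotopy classes.

The non-compact theory is more restrictive. Van den Berg, Pasquotto and Vandervorst~\cite{BPV} proved that a mechanical hypersurface $\Sigma\subset\R^{2n}$ has a periodic orbit if $H_{n+k}(\Sigma)\neq0$ for some $k\geq 0$, provided the gradient and the Hessian of the potential obey certain bounds at infinity. With Rot~\cite{BPRV} they carried this over to cotangent bundles of manifolds with flat ends, and Suhr and Zehmisch~\cite{SZ} to manifolds of bounded geometry. Floer theory has been developed for Hamiltonians with prescribed asymptotic behaviour~\cite{PVW}. For magnetic flows at low energy, Assenza, Benedetti and Macarini~\cite{ABM} avoid conditions at infinity by looking for short orbits near a local maximum of the field strength.

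Some condition at infinity is needed in general. Del Pino and Presas~\cite{dPP} showed that every open contact manifold has a contact form without closed Reeb orbits. Their Reeb flows may be incomplete, and they asked whether a complete one can always be found. Completeness is a natural minimal condition, and for geodesic flows it already goes a long way. Thorbergsson~\cite{Tho} found closed geodesics on complete manifolds by minimizing length in homotopy classes that cannot escape to infinity. Bangert~\cite{Ban} found them on all complete surfaces of finite area. This paper asks whether these two mechanisms, the fundamental group and finite volume, work for general Hamiltonian flows. We show that the first does and the second does not.

\subsection{Main results}

Throughout, $M$ is a connected manifold without boundary of dimension $n\ge2$, and $\pi$ denotes the projection from $T^*M$, or from the cosphere bundle $S^*M$, to $M$. A non-trivial free homotopy class $\Gamma$ of loops in $M$ is called \emph{anchored} if some compact subset of $M$ meets every loop in $\Gamma$. For instance, a class is anchored if it has non-zero intersection number with a compact hypersurface. We say that a loop in $T^*M$ or $S^*M$ lies in $\Gamma$ if its projection does. For a Hamiltonian $H$, let $T_\Gamma(c)\in[0,\infty]$ be the infimum of all $T>0$ for which there is a trajectory $\R/T\Z\to H^{-1}(c)$ in $\Gamma$.

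\begin{theorem}\label{thm:A}
Let $H:T^*M\to\R$ be smooth and let $a<b$. Assume that
\begin{itemize}
\item $H\le a$ on the zero section;
\item $\{H\le b\}$ is compact over each compact subset of $M$;
\item the flow of $X_H$ is complete on $H^{-1}([a,b])$.
\end{itemize}
Then for almost every $c\in[a,b]$ the level $H^{-1}(c)$ has a periodic orbit in every anchored class $\Gamma$. More precisely,
\begin{equation}\label{eq:bound}
\int_a^bT_\Gamma(c)\,dc\le\ell ,
\end{equation}
where $\ell$ is the length of any smooth loop in $\Gamma$, in any Riemannian metric for which $\{H\le b\}\subset\{|p|<1\}$.
\end{theorem}

Such a metric exists by the second assumption. Geodesic flows show that \eqref{eq:bound} is sharp. For Reeb flows no level has to be excluded, and the hypersurface may also be non-compact in the fibre direction. Contact forms are always taken to induce the given co-orientation.

\begin{theorem}\label{thm:B}
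Let $U\subset S^*M$ be open and let $\Gamma$ be a non-trivial free homotopy class. Assume that
\begin{enumerate}
\item[(i)] $\pi^{-1}(\gamma)\subset U$ for some smooth loop $\gamma\in\Gamma$, and
\item[(ii)] some compact set $C\subset U$ meets every loop of $S^*M$ that lies in $\Gamma$.
\end{enumerate}
Then every contact form for the standard contact structure on $U$ whose Reeb flow is complete has a closed Reeb orbit in $\Gamma$.
\end{theorem}

\begin{corollary}\label{cor:B}
Every complete Reeb flow on each of the following open contact manifolds has a closed orbit:
\begin{enumerate}
\item[(a)] $S^*M$, where $M$ is open and has an anchored class;
\item[(b)] $S^*M$ minus a point, where $M$ is closed and not simply connected.
\end{enumerate}
If $M$ is an open surface, then $S^*M$ has a complete Reeb flow without closed orbits if and only if $M$ is the plane or the cylinder.
\end{corollary}

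Thus the question of del Pino and Presas has a negative answer in every dimension $2n-1\ge3$. Our last theorem goes in the opposite direction. A hypersurface in $\R^{2n}$ is called \emph{star-shaped} if it is transverse to the radial vector field and bounds a domain, possibly unbounded, that is star-shaped about the origin. The form $\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ restricts to a contact form on it.

\begin{theorem}\label{thm:C}
Let $n\ge2$, let $W_0\subset\R^{2n}$ be a compact domain with smooth star-shaped boundary, and let $\epsilon>0$. There is a smooth, connected, properly embedded star-shaped hypersurface $\Sigma=\partial W$ such that
\begin{enumerate}
\item[(i)] $\Sigma$ has no closed characteristic;
\item[(ii)] the Reeb flow of $\Sigma$ is complete, and each of its orbits is bounded;
\item[(iii)] $\vol W=\vol W_0$ and $\vol(W\triangle W_0)<\epsilon$;
\item[(iv)] the interior of $W$ has finite Hofer--Zehnder capacity;
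\item[(v)] $H_{2n-2}(\Sigma;\Z)\cong\Z^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:C}
For every $n\ge 2$ there is a smooth function $H$ from $\R^{2n}$ onto $[0,\infty)$ whose Hamiltonian flow is complete and has no non-constant periodic orbit, although every $c>0$ is a regular value and $\{H<c\}$ has finite volume and finite Hofer--Zehnder capacity.
\end{corollary}

So compactness cannot be weakened to completeness and finite volume in the theorems of Rabinowitz and Viterbo, or in the almost existence theorem. This is so even in $\R^4$, and although Poincar\'e recurrence holds.

The existence results rest on Weber's theorem, which we apply to the double of a large compact piece of $M$. The period of the resulting orbit is bounded by the length of one fixed loop, however large the piece is. Since the class is anchored and the flow is complete, the orbit cannot reach the region where the Hamiltonian was changed. No estimates at infinity are needed.

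For Theorem~\ref{thm:C} we start from an irrational ellipsoid. Deleting its $n$ closed orbits gives a complete flow without closed orbits, and the problem is to embed what is left as a closed star-shaped hypersurface. We do this with infinitely many contactomorphisms. Each of them contracts the contact form by a definite factor along the closed orbits, and expands it by an arbitrarily small amount at most elsewhere.

These results have clear limits. Theorem~\ref{thm:A} complements the theorems of \cite{BPV,BPRV,SZ} and does not contain them, since their orbits are contractible and their homology classes may come from infinity. The overlap is the case $k=0$, see Remark~\ref{rem:homology}. We do not know whether a class in $H_{n+k}(\Sigma)$, $k\ge1$, that cannot be pushed to infinity forces a periodic orbit on a mechanical hypersurface with complete Reeb flow. Theorem~\ref{thm:C} does not address the compact Weinstein conjecture, or closed geodesics on Riemannian manifolds of finite volume.

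\section{Periodic orbits in an anchored class}

We use the following special case of the main theorem of~\cite{Web}.

\begin{theorem}[Weber]\label{thm:weber}
Let $Q$ be a closed connected Riemannian manifold and $\gamma$ a smooth non-contractible loop in $Q$ of length $\ell$. Let $F:T^*Q\to\R$ be smooth, with compact support in $\{|p|<1\}$ and with $F\le-\ell$ on the zero section. Then $X_F$ has a $1$-periodic orbit whose projection is freely homotopic to $\gamma$.
\end{theorem}

The sign convention for $X_F$ plays no role here, because the statement also applies to the reverse of $\gamma$. We use $\dot q=\partial_pF$. For an anchored class, completeness of the flow can take the place of compactness of the base.

\begin{proposition}\label{prop:double}
Let $M$ carry a Riemannian metric, not necessarily complete. Let $\Gamma$ be an anchored class and $\gamma\in\Gamma$ a smooth loop of length $\ell$. Let $F:T^*M\to\R$ be smooth with complete flow, with $\supp F\subset\{|p|<1\}$, and with $F\le-\ell$ on the zero section. Then $X_F$ has a $1$-periodic orbit in $\Gamma$.
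\end{proposition}

\begin{proof}
By Theorem~\ref{thm:weber} we may assume that $M$ is open. Let $K$ be a compact set that meets all loops in $\Gamma$, and let $\phi^t$ be the flow of $X_F$. The set $D=\supp F\cap\pi^{-1}(K)$ is compact. By completeness, so is
\[
D'=\bigcup_{|t|\le1}\phi^t(D).
\]
Choose a compact connected submanifold $M_0\subset M$ of codimension zero that contains $K\cup\gamma\cup\pi(D')$, with a collar $\partial M_0\times[0,2]$ disjoint from this set.

Let $Q$ be the double of $M_0$, with the smooth structure given by the collar. Denote by $\sigma$ the involution exchanging the two halves, and by $r:Q\to M_0$ the folding map. Change the metric on $\partial M_0\times[0,1)$ so that it is a product near $\partial M_0$. It then extends to a $\sigma$-invariant metric on $Q$, and $\gamma$ still has length $\ell$.

Take a smooth function $\chi:M_0\to[0,1]$ that vanishes on $\partial M_0\times[0,1]$ and equals $1$ outside the collar. Take a smooth function $\eta$ with compact support in $[0,1)$ and $\eta(0)=-\ell$. Over $M_0$ put
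\[
\widehat F(q,p)=\chi(q)F(q,p)+(1-\chi(q))\,\eta(|p|^2).
\]
Extend $\widehat F$ to $T^*Q$ so that it is invariant under the cotangent lift of $\sigma$. The extension is smooth, because it equals $\eta(|p|^2)$ near $\partial M_0$. It satisfies the hypotheses of Theorem~\ref{thm:weber}. Hence it has a $1$-periodic orbit $z$ with $\pi\circ z$ freely homotopic to $\gamma$ in $Q$.

The loop $r\circ\pi\circ z$ lies in $\Gamma$, so it meets $K$. The cotangent lift of $\sigma$ is symplectic and preserves $\widehat F$, and applying it to $z$ does not change $r\circ\pi\circ z$. After applying it if necessary, and shifting time, we may assume that $\pi(z(0))\in K$. Near this point $\widehat F=F$. Since $z$ is not constant, $z(0)\in D$.

The curve $\phi^t(z(0))$, $0\le t\le1$, therefore stays in $D'$, and $\widehat F=F$ near $D'$. By uniqueness of solutions this curve is $z$. Thus $z$ is a $1$-periodic orbit of $X_F$, and $\pi\circ z=r\circ\pi\circ z$ lies in $\Gamma$.
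\end{proof}

Completeness also gives the regularity of $T_\Gamma$ that is needed for \eqref{eq:bound}.

\begin{lemma}\label{lem:lsc}
Under the assumptions of Theorem~\ref{thm:A}, the function $T_\Gamma$ of an anchored class $\Gamma$ is positive and lower semicontinuous on $[a,b]$.
\end{lemma}

\begin{proof}
Let $z_j$ be closed trajectories in $\Gamma$ with energies $c_j\to c$ in $[a,b]$ and periods $\tau_j\to\tau<\infty$. With $K$ as above, we may assume that $z_j(0)$ belongs to the compact set $H^{-1}([a,b])\cap\pi^{-1}(K)$. Along a subsequence, $z_j(0)\to x$. The trajectory of $x$ exists for all time, and the $z_j$ converge to it uniformly on bounded intervals. If $\tau=0$, then $z_j$ is contractible for large $j$, which is impossible. Hence $\tau>0$, and the trajectory of $x$ is $\tau$-periodic and lies in $\Gamma$. In particular $T_\Gamma(c)\le\tau$. Both claims follow.
\end{proof}

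\section{Contracting a transverse knot}

If $\varphi^*\beta=u\beta$ for a contact form $\beta$ and a positive function $u$, we call $u$ the \emph{conformal factor} of $\varphi$. Let $R$ be the Reeb vector field of $\beta$. A function $h$ determines a contact vector field $X$ through
\begin{equation}\label{eq:contact}
\beta(X)=h,\qquad \iota_Xd\beta+dh=(Rh)\,\beta .
\end{equation}
The time-$\tau$ map $\varphi^\tau$ of $X$ has conformal factor
\begin{equation}\label{eq:factor}
\exp\int_0^\tau(Rh)\circ\varphi^s\,ds .
\end{equation}

We want $Rh$ to be very negative along a knot and nowhere more than slightly positive. This is impossible along a closed Reeb orbit, where $Rh$ has mean zero. So we first turn the knot into a thin helix, which the Reeb field crosses. We then widen the helix towards a Legendrian one. Squeezing transverse curves onto Legendrian helices is an idea that appears in the work of Dimitroglou Rizell and Sullivan~\cite{DS}, and Usher~\cite{Ush} studies conformal factors along sequences of contactomorphisms. What we need in addition is the one-sided bound.

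Let $m\ge1$ and $P=\R/\Z\times\C^m$, with coordinates $(t,z)$, $z=(z_1,z')$, and with
\[
\beta_0=dt+\tfrac12\sum_{j=1}^m(x_j\,dy_j-y_j\,dx_j).
\]
Its Reeb field is $\partial_t$. We call $\R/\Z\times\{0\}$ the \emph{core}.

\begin{lemma}\label{lem:model}
For every $\delta>0$ there is a compactly supported contact isotopy of $P$, starting at the identity, whose final map has conformal factor at most $e^{2\delta}$ everywhere and at most $e^{\delta-2}$ on the core.
\end{lemma}

\begin{proof}
For $z_1\ne0$ write $z_1=\sqrt{s/\pi}\,e^{2\pi i\theta}$ with $\theta\in\R/\Z$. Then $\beta_0=dt+s\,d\theta+\lambda'$, where $\lambda'$ collects the terms with $j\ge2$. If $m=1$, all terms involving $z'$ are to be ignored.

The form $\beta_0$ is invariant under $z'\mapsto-z'$ and under the circle action
\[
(t,z_1,z')\mapsto(t+\tau,e^{-2\pi i\tau}z_1,z').
\]
So is the function $\operatorname{Re}(e^{2\pi it}z_1)$, multiplied by a compactly supported function of $|z|^2$ that equals $1$ near $z=0$. Its contact flow commutes with these symmetries. It therefore maps the core to orbits of the circle action contained in $\{z'=0\}$. By \eqref{eq:contact}, its vector field has a non-zero $z_1$-component along the core. Flowing for a short time, we obtain a contactomorphism $\varphi_1$ with conformal factor at most $e^\delta$ that maps the core onto a helix
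\[
S=\{s=s_0,\ t+\theta=c,\ z'=0\},\qquad 0<s_0<1 .
\]

Choose a smooth function $\rho:\R/\Z\to\R$ with
\[
\rho(c)=0,\qquad\rho'(c)=-2,\qquad\rho'\le\delta\ \text{ everywhere}.
\]
This is possible because $\rho$ need only decrease on a very short interval. Choose a smooth function $\chi:\C^m\to[0,1]$ with compact support in $\{z_1\neq0\}$ that equals $1$ near $\{s_0\le s\le1,\ z'=0\}$. Let $\varphi_2$ be the time-one map of the contact Hamiltonian
\[
h=\chi(z)\,\rho(t+\theta).
\]
Since $\partial_th=\chi\rho'\le\delta$, formula \eqref{eq:factor} shows that the conformal factor of $\varphi_2$ is at most $e^\delta$.

Let $Z'=\frac12\sum_{j\ge2}(x_j\partial_{x_j}+y_j\partial_{y_j})$. On the interior of $\{\chi=1\}$ the contact vector field of $h$ is
\[
X=\rho\,\partial_t+\rho'\bigl((s-1)\,\partial_s+Z'\bigr).
\]
Indeed, $\beta_0(X)=\rho$ and
\[
\iota_Xd\beta_0+dh=\rho'\bigl((s-1)\,d\theta+\lambda'\bigr)+\rho'(dt+d\theta)=\rho'\beta_0 .
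\]
On the set $\{t+\theta=c,\ z'=0,\ s_0\le s\le1\}$ this gives $X=2(1-s)\partial_s$. Trajectories starting on $S$ remain in this set, and there $\partial_th=-2$. Hence the conformal factor of $\varphi_2$ equals $e^{-2}$ on $S$. The map $\varphi_2\circ\varphi_1$ has the required properties.
\end{proof}

A \emph{transverse link} is a finite union of disjoint embedded circles transverse to the contact structure.

\begin{proposition}\label{prop:contract}
Let $\beta$ be a contact form on a manifold of dimension at least three. Let $L$ be a transverse link, $N$ a neighbourhood of $L$, and $\epsilon>0$. There is a contact isotopy with compact support in $\Int N$, starting at the identity, whose final map has conformal factor at most $e^\epsilon$ everywhere and at most $e^{-1}$ on $L$.
\end{proposition}

\begin{proof}
We treat the components of $L$ in disjoint neighbourhoods. By the neighbourhood theorem for transverse knots~\cite[Section~2.5]{Gei}, we may assume that $L$ is the core of $P$, that $N$ is a neighbourhood of the core, and that $\beta=w\beta_0$ for a smooth function $w>0$.

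Let $\varphi$ be the map from Lemma~\ref{lem:model} for $\delta=\min(\epsilon,1)/4$, and let $u$ be its conformal factor. The covering map
\[
p_k:P\to P,\qquad p_k(t,z)=(kt,\sqrt k\,z),
\]
satisfies $p_k^*\beta_0=k\beta_0$. Lifting the isotopy through $p_k$ gives a contactomorphism $\varphi_{(k)}$ with $\varphi_{(k)}^*\beta_0=(u\circ p_k)\beta_0$. The lifted isotopy is supported within distance $O(k^{-1/2})$ of the core, and it moves each point by $O(k^{-1/2})$. For large $k$ it is thus supported in $\Int N$. The conformal factor of $\varphi_{(k)}$ with respect to $\beta$ is
\[
\frac{w\circ\varphi_{(k)}}{w}\cdot(u\circ p_k).
\]
The first factor tends to $1$ uniformly, so $\varphi_{(k)}$ is as required for large $k$.
\end{proof}

\section{Sending closed orbits to infinity}

In this section $Y$ is a closed connected contact manifold of dimension $2n-1\ge3$. For a contact form $\alpha$ we write $\vol_\alpha$ for the measure given by $\alpha\wedge(d\alpha)^{n-1}$.

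\begin{proposition}\label{prop:infinity}
Let $\alpha$ be a contact form on $Y$, let $L$ be a transverse link, and let $N$ be a neighbourhood of $L$. There are a compact set $E\subset N$ of measure zero, a continuous function $f:Y\to(0,\infty]$, and a diffeomorphism $\psi:Y\setminus L\to Y\setminus E$ with the following properties:
\begin{enumerate}
\item[(i)] $f^{-1}(\infty)=E$, the function $f$ is smooth on $Y\setminus E$, and $f=1$ outside $N$;
\item[(ii)] $\psi^*(f\alpha)=\alpha$;
\item[(iii)] there are contactomorphisms $\psi_j$ of $Y$, contact isotopic to the identity, such that the functions $f_j$ defined by $\psi_j^*(f_j\alpha)=\alpha$ satisfy $1/f_j\to1/f$ uniformly.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct contactomorphisms $\psi_j$ with conformal factors $u_j$, together with compact neighbourhoods $N_j$ of $L$. They will satisfy $N_{j+1}\subset\Int N_j$, $\bigcap_jN_j=L$, and
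\begin{equation}\label{eq:induction}
u_j\le e^{-j}\ \text{ on }L,\qquad u_j\le e^{1-j}\ \text{ on }N_j .
\end{equation}
Start with $\psi_0=\mathrm{id}$ and any $N_0\subset N$. Given $\psi_j$ and $N_j$, apply Proposition~\ref{prop:contract} to the form $u_j\alpha$, the neighbourhood $N_j$ and $\epsilon=2^{-j}$. Call the resulting map $\varphi_j$ and its conformal factor $v_j$. Set $\psi_{j+1}=\psi_j\circ\varphi_j$. Then
\[
\psi_{j+1}^*\alpha=\varphi_j^*(u_j\alpha)=v_ju_j\,\alpha .
\]
Hence $u_{j+1}=v_ju_j\le e^{-j-1}$ on $L$, and \eqref{eq:induction} holds for $j+1$ once $N_{j+1}$ is small enough. Since $v_i\le e^{2^{-i}}$ everywhere, we also have
\begin{equation}\label{eq:later}
u_i\le e^{3-j}\quad\text{on }N_j\text{ for all }i\ge j .
\end{equation}

For $i\ge j$ the maps $\psi_i$ and $\psi_j$ agree outside $N_j$, and therefore $\psi_i(N_j)=\psi_j(N_j)$. The compact sets $E_j=\psi_j(N_j)$ satisfy $E_{j+1}\subset\Int E_j$. Let $E=\bigcap_jE_j$. It has measure zero, because
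\[
\vol_\alpha(E_j)=\int_{N_j}u_j^n\,d\!\vol_\alpha\longrightarrow0 .
\]

On $Y\setminus L$ the sequences $\psi_j$ and $u_j$ are locally eventually constant. Let $\psi$ and $u$ be their limits. The map $\psi$ sends $Y\setminus N_j$ diffeomorphically onto $Y\setminus E_j$ for each $j$. So it is a diffeomorphism from $Y\setminus L$ onto $Y\setminus E$, and $\psi^*\alpha=u\alpha$. Define $f=1/(u\circ\psi^{-1})$ on $Y\setminus E$ and $f=\infty$ on $E$. This gives (ii).

We have $E_j\setminus E=\psi(N_j\setminus L)$. By \eqref{eq:later}, $f\ge e^{j-3}$ on the neighbourhood $E_j$ of $E$. Hence $f$ is continuous, and (i) follows. Finally, $f_j=f$ outside $E_j$, while both functions are at least $e^{j-3}$ on $E_j$. This proves (iii).
\end{proof}

The next lemma allows us to prescribe the form outside a set of small measure.

\begin{lemma}\label{lem:lusin}
Let $\alpha_0$ and $\alpha_1$ be contact forms on $Y$ with the same total volume $V$, and let $\epsilon>0$. There is a contactomorphism $\Phi$, contact isotopic to the identity, such that $\Phi^*\alpha_1=\alpha_0$ outside a set of $\vol_{\alpha_0}$-measure less than $\epsilon$.
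\end{lemma}

\begin{proof}
Equip $\R^{2n-1}$ with the form $dz+x\cdot dy$, and let
\[
B_\delta=\{|x_i|\le\delta/2,\ |y_i|\le\delta/2,\ |z|\le\delta^2/2\}.
\]
The maps $(x,y,z)\mapsto(x+a,y+b,z+c-a\cdot y)$ preserve the form. The images of $B_\delta$ under those with $a,b\in\delta\Z^{n-1}$ and $c\in\delta^2\Z$ tile $\R^{2n-1}$. The tiles that meet a given bounded set have diameter $O(\delta)$.

By the Darboux theorem for contact forms, we can cover all but $\epsilon/2$ of the volume of $(Y,\alpha_i)$ by finitely many disjoint compact sets, each lying in a chart in which $\alpha_i=dz+x\cdot dy$. For small $\delta$, take the tiles that meet these sets and shrink them slightly. Then discard surplus boxes so that both forms have the same number. We obtain a finite disjoint union $B$ of copies of a box $B_{\delta'}$, of total volume greater than $V-\epsilon$, and embeddings $\iota_0,\iota_1:B\to Y$ with
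\[
\iota_0^*\alpha_0=\iota_1^*\alpha_1=dz+x\cdot dy .
\]

It remains to find a contact isotopy whose final map satisfies $\Phi\circ\iota_0=\iota_1$. Contact isotopies act transitively on ordered tuples of distinct points, so we may assume that $\iota_0$ and $\iota_1$ agree at the centres of the boxes. The dilations $(x,y,z)\mapsto(sx,sy,s^2z)$, $0<s\le1$, are contact maps that send each box into itself. Their effect on either embedding is realized by an ambient contact isotopy, obtained by cutting off the contact Hamiltonian. We may thus assume that corresponding boxes are small and lie in pairwise disjoint balls around their common centres. In each of these balls we apply the contact disc theorem~\cite[Section~2.6]{Gei}. It says that two co-orientation preserving contact embeddings of a standard closed ball into a connected contact manifold differ by a compactly supported contact isotopy. This yields $\Phi$, and $\Phi^*\alpha_1=\alpha_0$ on $\iota_0(B)$.
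\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We follow the usual passage from a capacity bound to almost existence~\cite{HZ,Str}. There are only countably many free homotopy classes, so it is enough to prove \eqref{eq:bound}. Suppose that $\int_a^bT_\Gamma>\ell$.

By Lemma~\ref{lem:lsc}, $T_\Gamma$ is the limit of an increasing sequence of positive continuous functions. By monotone convergence and smoothing, there is a smooth function $k\ge0$ with compact support in $(a,b)$ such that $k<T_\Gamma$ on $[a,b]$ and $\int k\ge\ell$. Put
\[
F(x)=-\int_{H(x)}^{\infty}k(c)\,dc .
\]
Then $\supp F\subset\{H\le b\}$ and $F\le-\ell$ on the zero section. The vector field $X_F=k(H)X_H$ is complete. By Proposition~\ref{prop:double} it has a $1$-periodic orbit in $\Gamma$, on some level $H^{-1}(c)$. This orbit is not constant, so $k(c)>0$, and it is a reparametrized trajectory of $X_H$ of period $k(c)$. This contradicts $k(c)<T_\Gamma(c)$.
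\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every loop in $M$ lifts to a loop in $S^*M$, because $n\geq2$. By (ii), $\pi(C)$ meets every loop in $\Gamma$, so $\Gamma$ is anchored.

A contact form $\alpha$ on $U$ corresponds to a smooth positive function $H$ on the cone over $U$ that is homogeneous of degree one. The Reeb flow is the projection to $U$ of the flow of $X_H$, on any level. Choose a compact neighbourhood $A$ of $\gamma$ with $\pi^{-1}(A)\subset U$. Choose a metric on $M$ such that $\{H\le2\}\subset\{|p|<1\}$ over $A$, and let $\ell$ be the length of $\gamma$. By completeness, the Reeb trajectories through $C$ sweep out a compact set $C'\subset U$ in the time interval $[0,\ell+1]$.

Let $\chi:S^*M\to[0,1]$ be smooth, compactly supported in $U$, and equal to $1$ near $C'\cup\pi^{-1}(A)$. Let $\|\cdot\|$ be the norm of a complete metric on $M$. Off the zero section define
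\[
\widetilde H=\chi H+(1-\chi)\|p\| .
\]
This function is positive and homogeneous of degree one. Its flow is complete, because the velocity in $M$ is bounded for the complete metric and the levels are compact over compact sets. Enlarging the first metric away from $\gamma$, we arrange that $\{\widetilde H\le2\}\subset\{|p|<1\}$ over all of $M$, without changing $\ell$.

Choose a smooth function $k$ with compact support in $(1,2)$ such that $0\le k\le\ell+1$ and $\int k\ge\ell$. The function $F=-\int_{\widetilde H}^\infty k$ is constant near the zero section, and Proposition~\ref{prop:double} applies to it. We obtain a closed orbit in $\Gamma$, of period at most $\ell+1$, of the Reeb flow on $S^*M$ defined by $\widetilde H$. By (ii) it passes through a point of $C$. The $\alpha$-trajectory of that point stays in $C'$ for time $\ell+1$, and the two Reeb fields agree near $C'$. Hence the orbit is a closed Reeb orbit of $\alpha$.
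\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
In case (a), apply Theorem~\ref{thm:B} with $C=\pi^{-1}(K)$, where $K$ is a compact set that meets all loops in the anchored class. In case (b), let $\Delta\subset M$ be a small open ball around the projection of the puncture, and let $C=\pi^{-1}(M\setminus\Delta)$. Any non-trivial class has a representative outside $\Delta$ and none inside $\Delta$, so Theorem~\ref{thm:B} applies again.

Now let $M$ be an open surface. If $M$ is non-orientable or has positive genus, it contains two loops with odd intersection number, and their classes are anchored. Otherwise $M$ is planar.

Suppose that $M$ is planar with at least three ends. Choose a compact connected subsurface $K$ whose complement has three distinct components $V_1,V_2,V_3$ with non-compact closure. Each $V_i$ is bounded by a single circle $c_i$, which we orient as part of $\partial K$. For $i<j$ let $l_{ij}\subset K\cup V_i\cup V_j$ be a proper line from an end of $V_i$ to an end of $V_j$. A loop homologous to $c_1-c_2$ has non-zero intersection number with all three lines. A loop that avoids $K$ lies in one component of $M\setminus K$, so it misses one of them. Hence there is an anchored class.

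The plane and the cylinder remain. They carry the complete metric $dr^2+e^{2r}d\theta^2$, with $\theta\in\R$ or $\theta\in\R/\Z$. Its geodesics satisfy $\ddot r=e^{2r}\dot\theta^2$, so none of them is closed.
\end{proof}

\begin{remark}\label{rem:homology}
Let $M$ be open and let $\Sigma\cong S^*M$ be a fibrewise star-shaped hypersurface. The Gysin sequence gives an isomorphism $H_n(\Sigma;\Z_2)\cong H_1(M;\Z_2)$, compatible with inclusions of open subsets of $M$. Suppose that some class in $H_n(\Sigma;\Z_2)$ has no representative outside a certain compact set. Then the same holds for the corresponding class in $H_1(M;\Z_2)$, and any loop representing it is anchored. So in the case $k=0$ of the homological condition in \cite{BPRV}, and for such a class, completeness of the Reeb flow is the only condition needed at infinity. The hypersurface need not be mechanical.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
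Let $Y=\partial W_0$, with its contact form $\alpha_0$. For a continuous function $g:Y\to(0,\infty]$ put
\[
W_g=\{\sqrt r\,y\ :\ y\in Y,\ r\in[0,\infty),\ r\le g(y)\},\qquad
\vol W_g=\frac1{n!}\int_Yg^n\,d\!\vol_{\alpha_0}.
\]
If $g$ is smooth where it is finite, then $\partial W_g$ is a smooth, properly embedded star-shaped hypersurface. Radial projection identifies it, together with its contact form, with $(\{g<\infty\},g\alpha_0)$.

Choose an ellipsoid $\mathcal E=\{\sum_j\pi|z_j|^2/a_j\le1\}$ with the same volume as $W_0$ and with $a_i/a_j$ irrational for $i\ne j$. Its Reeb flow is $z_j\mapsto e^{2\pi it/a_j}z_j$. The closed orbits are the $n$ coordinate circles, and every other orbit lies on a compact torus disjoint from them. Radial projection turns the contact form of $\partial\mathcal E$ into a contact form $\alpha_1$ on $Y$.

Fix $\epsilon'>0$. By Lemma~\ref{lem:lusin} there is a form $\alpha=\Phi^*\alpha_1=g_0\alpha_0$ with $g_0=1$ outside a set of $\vol_{\alpha_0}$-measure less than $\epsilon'$. The closed orbits of $\alpha$ form a transverse link $L$. Apply Proposition~\ref{prop:infinity} to $\alpha$ and $L$, with a neighbourhood $N$ of $\vol_{\alpha_0}$-measure less than $\epsilon'$. Set
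\[
g=fg_0,\qquad W=W_g,\qquad\Sigma=\partial W .
\]

By Proposition~\ref{prop:infinity}(ii) there is a diffeomorphism, preserving the contact forms, from $\Sigma$ to the complement of the $n$ closed orbits in $\partial\mathcal E$. Thus $\Sigma$ is connected, and (i) and (ii) hold. Alexander duality gives (v).

Since $E$ and $L$ have measure zero, $\vol W=\vol\mathcal E=\vol W_0$. Moreover $g=1$ outside a set of measure less than $2\epsilon'$. Hence
\[
\vol(W\triangle W_0)=2\vol(W_0\setminus W)<4\epsilon'/n!,
\]
and (iii) follows for small $\epsilon'$.

By Proposition~\ref{prop:infinity}(iii), each compact subset of $\Int W$ lies in the interior of the compact domain $W_{f_jg_0}$ for large $j$. The form $f_jg_0\alpha_0$ is the pull-back of $\alpha_1$ by $\Phi\circ\psi_j^{-1}$, which is contact isotopic to the identity. The contact isotopy lifts to a Hamiltonian isotopy of $\R^{2n}\setminus\{0\}$. Cutting off its Hamiltonian near the origin, we obtain a symplectomorphism from $W_{f_jg_0}$ to $\mathcal E$. The Hofer--Zehnder capacity of an open set is the supremum of the capacities of its relatively compact open subsets. So the capacity of $\Int W$ is at most that of $\mathcal E$, which is finite~\cite{HZ}. This proves (iv).
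\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
With $g$ as above, define $G(\sqrt r\,y)=r/g(y)$. This function is continuous on $\R^{2n}$, homogeneous of degree two, and smooth where it is positive. On each positive level its flow is conjugate, by a dilation, to the Reeb flow of $\Sigma$. Each set $\{G<c\}$, $c>0$, is a dilate of $\Int W$. Take $H=\eta\circ G$, where $\eta$ is smooth and unbounded, vanishes on $[0,1]$, and has positive derivative on $(1,\infty)$. Then $H$ is smooth. Points of $H^{-1}(0)$ are stationary, and on each other level $X_H$ is a positive constant multiple of $X_G$.
\end{proof}

\begin{remark}
The construction applies to any closed contact manifold that has a contact form with finitely many closed orbits. Katok's Finsler metrics~\cite{Kat,Zil} provide such forms on $S^*S^n$. Hence $T^*S^n$, $n\ge2$, contains a properly embedded, fibrewise star-shaped hypersurface that encloses the zero section, bounds a domain of finite volume, and has a complete Reeb flow without closed orbits. So the theorem of Hofer and Viterbo does not extend to finite volume either.
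\end{remark}

\begin{thebibliography}{99}

\bibitem{ABM} V.~Assenza, G.~Benedetti, and L.~Macarini.
Periodic magnetic geodesics with every low energy: existence and localization. arXiv:2609.21931, 2026.

\bibitem{Ban} V.~Bangert.
Closed geodesics on complete surfaces. {\em Math. Ann.}, 251:83--96, 1980.

\bibitem{BPS} P.~Biran, L.~Polterovich, and D.~Salamon.
Propagation in Hamiltonian dynamics and relative symplectic homology. {\em Duke Math. J.}, 119:65--118, 2003.

\bibitem{dPP} \'A.~del Pino and F.~Presas.
The foliated Weinstein conjecture. arXiv:1509.05268, 2015. See Proposition~18 and the question following it.

\bibitem{DS} G.~Dimitroglou Rizell and M.~G. Sullivan.
$C^0$-limits of Legendrian knots and contact non-squeezing. arXiv:2201.04579, 2022.

\bibitem{Gei} H.~Geiges.
{\em An introduction to contact topology}. Cambridge University Press, 2008.

\bibitem{HV} H.~Hofer and C.~Viterbo.
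The Weinstein conjecture in cotangent bundles and related results. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 15:411--445, 1988.

\bibitem{HZ} H.~Hofer and E.~Zehnder.
{\em Symplectic invariants and Hamiltonian dynamics}. Birkh\"auser, 1994.

\bibitem{Kat} A.~B. Katok.
Ergodic perturbations of degenerate integrable Hamiltonian systems. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 37:539--576, 1973.

\bibitem{PVW} F.~Pasquotto, R.~Vandervorst, and J.~Wi\'sniewska.
Rabinowitz Floer homology for tentacular Hamiltonians. {\em Int. Math. Res. Not.}, 2022.

\bibitem{Rab} P.~H. Rabinowitz.
Periodic solutions of Hamiltonian systems. {\em Comm. Pure Appl. Math.}, 31:157--184, 1978.

\bibitem{Str} M.~Struwe.
Existence of periodic solutions of Hamiltonian systems on almost every energy surface. {\em Bol. Soc. Brasil. Mat.}, 20:49--58, 1990.

\bibitem{SZ} S.~Suhr and K.~Zehmisch.
Linking and closed orbits. {\em Abh. Math. Semin. Univ. Hambg.}, 86:133--150, 2016.

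\bibitem{Tho} G.~Thorbergsson.
Closed geodesics on non-compact Riemannian manifolds. {\em Math. Z.}, 159:249--258, 1978.

\bibitem{Ush} M.~Usher.
Local rigidity, contact homeomorphisms, and conformal factors. arXiv:2001.08729, 2020.

\bibitem{BPRV} J.~B. van den Berg, F.~Pasquotto, T.~O. Rot, and R.~C.~A.~M. Vandervorst.
On periodic orbits in cotangent bundles of non-compact manifolds. arXiv:1303.6461, 2013.

\bibitem{BPV} J.~B. van den Berg, F.~Pasquotto, and R.~C. Vandervorst.
Closed characteristics on non-compact hypersurfaces in $\R^{2n}$. {\em Math. Ann.}, 343:247--284, 2009.

\bibitem{Vit} C.~Viterbo.
A proof of Weinstein's conjecture in $\R^{2n}$. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 4:337--356, 1987.

\bibitem{Web} J.~Weber.
Noncontractible periodic orbits in cotangent bundles and Floer homology. {\em Duke Math. J.}, 133:527--568, 2006.

\bibitem{Zil} W.~Ziller.
Geometry of the Katok examples. {\em Ergodic Theory Dynam. Systems}, 3:135--157, 1983.

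\end{thebibliography}
\end{document}
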